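\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\width}{\operatorname{width}}
\newcommand{\Flt}{\operatorname{Flt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\oP}{o_{\mathrm P}}

\title{A second-order flatness theorem for tropically convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

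\begin{abstract}
The largest lattice width of a hollow convex body in $\R^n$ is known to lie between $2n-\sqrt{8n}+O(1)$ and $2n-2\log n+o(1)$. We close this gap for hollow bodies that are also tropically convex: their largest width is $2n-\sqrt{8n}+o(\sqrt n)$. This class contains maximizers of the width in dimensions up to three, the conjectured maximizers in dimensions four and five, and the simplices that give the general lower bound.

The proof turns the problem into an inequality between effective resistances and feedback arc sets of Eulerian digraphs, which sharpens Foster's theorem. For arbitrary convex bodies the second-order term remains open.
\end{abstract}

\maketitle

\section{Introduction}

A convex body $K\subset\R^n$ is called \emph{hollow} if no point of $\Z^n$ lies in its interior. For a non-zero integer functional $z$ we write $\width(K,z)$ for the length of the interval $z(K)$. The smallest of these lengths is the \emph{lattice width} $\width(K)$, and the \emph{flatness constant} $\Flt(n)$ is the supremum of $\width(K)$ over all hollow $K\subset\R^n$. Khinchine \cite{Khinchine} proved that it is finite.

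Three exact values are known. One has $\Flt(1)=1$, and Hurkens \cite{Hurkens} showed that $\Flt(2)=1+2/\sqrt3$. In dimension three, Codenotti and Santos \cite{CodSan} found a hollow tetrahedron of width $2+\sqrt2$. Averkov, Codenotti, Macchia and Santos \cite{ACMS} proved that it is a local maximizer, and Liu \cite{Liu} has recently proved that it is a global one.

The order of growth, studied among others in \cite{KanLov,BLPS,ReisRot,LRR}, has just been settled by Wang and Xue \cite{WangXue}. Together with a construction of Mayrhofer, Schade and Weltge \cite{MSW}, their theorem gives
\begin{equation}\label{eq:known}
2n-\sqrt{8n+8}+3\ \le\ \Flt(n)\ \le\ \frac{2n}{(n+1)^{1/n}}=2n-2\log n+o(1).
\end{equation}
The two sides disagree on the order of $2n-\Flt(n)$. Small dimensions favor the left-hand side. The last two entries in the first row below are the local maxima found in \cite{MSW}.
\[
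\begin{array}{l|ccccc}
n&1&2&3&4&5\\\hline
\text{largest known width}&1&2.155&3.414&4.753&6.155\\
2n-\sqrt{8n+8}+3&1&2.101&3.343&4.675&6.072
\end{array}
\]

\begin{conjecture}\label{conj}
$\Flt(n)=2n-\sqrt{8n}+o(\sqrt n)$.
\end{conjecture}

We prove this conjecture for a class of bodies that contains all the examples just mentioned. Put $N=n+1$ and identify $\R^n$ with $\R^N/\R\one$, and $\Z^n$ with the image of $\Z^N$. Integer functionals are then the vectors $z\in\Z^N$ with coordinate sum zero. A set is \emph{tropically convex} \cite{DevStu} if its preimage in $\R^N$ is closed under coordinatewise minimum. For example, this holds for the solution set of any system of inequalities
\begin{equation}\label{eq:tropical}
x_i\ \ge\ b+\sum_{j\ne i}q_jx_j,\qquad q_j\ge0,\quad \sum_{j\ne i} q_j=1,
\end{equation}
where $i$, $b$ and $q$ may vary from one inequality to the next. Let $\Flt_{\rm trop}(n)$ be the supremum of the widths of the hollow convex bodies in $\R^n$ that are tropically convex.

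The triangle of Hurkens, the tetrahedron of Codenotti and Santos and all the simplices of \cite{MSW} have the cyclic form described in \cite[Section 3]{MSW}, with a non-decreasing facet vector. Taking the negatives of the partial sums as coordinates turns their facet inequalities into the form \eqref{eq:tropical}. In particular, $\Flt_{\rm trop}(n)=\Flt(n)$ for $n\le3$.

\begin{theorem}\label{thm:main}
We have
\[
\Flt_{\rm trop}(n)=2n-\sqrt{8n}+o(\sqrt n).
\]
Moreover, every hollow tropically convex body in $\R^n$ has width at most $2n-\sqrt{8n}+o(\sqrt n)$ with respect to one of the functionals $x_i-x_j$.
\end{theorem}

The lower bound is the one from \cite{MSW}; the upper bound is new. No symmetry and no bound on the number of facets is assumed. We do not prove Conjecture~\ref{conj} itself, and for bodies outside the class \eqref{eq:known} remains the best upper bound we know.

Theorem~\ref{thm:main} follows from a statement about directed graphs. A \emph{network} $\cN$ consists of an ordered set $V$ of at least two vertices and weights $a_{ij}\ge0$, with $a_{ii}=0$, such that the arcs of positive weight form a strongly connected digraph and
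\[
\sum_j a_{ij}=\sum_j a_{ji}=:d_i\qquad\text{for all } i\in V.
\]
Arcs $(i,j)$ with $i>j$ are called \emph{backward}. We put
\[
T:=\sum_{i,j}a_{ij},\qquad F:=\sum_{i>j}a_{ij},\qquad (Lf)(i):=\sum_j a_{ij}\big(f(i)-f(j)\big).
\]
The \emph{resistance} between $i$ and $j$ is $R_{ij}:=f(i)-f(j)$, where $Lf=e_i-e_j$. If all resistances are at least $2$, then the directed form of Foster's theorem \cite{Foster} gives $T\le|V|-1$. We show that much more is lost when $F$ is small.

\begin{theorem}\label{thm:network}
Let $\varphi>0$ and $0<\kappa<1/(2\varphi)$, and let $N$ be large enough. Then every network with at most $N$ vertices, with $R_{ij}\ge2$ for all $i\ne j$, and with $F\le\varphi\sqrt N$ satisfies
\[
T\le N-\kappa\sqrt N .
\]
\end{theorem}

In Section~\ref{sec:setting} we deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:network}. In Section~\ref{sec:foster} we reduce the latter to networks whose degrees are close to one, and these are treated in Section~\ref{sec:regular}. Section~\ref{sec:search} discusses where wider bodies could be found. The proofs do not use the results of \cite{WangXue}.

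Some of our tools are borrowed. The relation between vertex orders and the hollow simplices of a Laplacian lattice comes from chip-firing; see Amini and Manjunath \cite{AmiMan} and, for feedback arc sets, Perrot and Pham \cite{PerPha}. Bounding the gradient of a harmonic function by an increment of entropy is a known method for random walks \cite{KaiVer,BDKY}.

\section{Setting the problem}\label{sec:setting}

To a network $\cN$ we associate the set
\[
\Delta(\cN):=\Big\{x\in\R^V/\R\one\ :\ (Lx)(i)+\sum_{j>i}a_{ij}\ge0\ \text{ for all } i\in V\Big\}.
\]
Its inequalities are of the form \eqref{eq:tropical}, so it is tropically convex.

\begin{lemma}\label{lem:simplex}
The set $\Delta(\cN)$ is a hollow simplex. If $z$ is an integer functional and $L^{\mathsf T}h=z$, then
\[
\width(\Delta(\cN),z)=(T-F)(\max h-\min h).
\]
In particular, $\width(\Delta(\cN),e_i-e_j)=(T-F)R_{ij}$.
\end{lemma}

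\begin{proof}
Both $L$ and $L^{\mathsf T}$ have kernel $\R\one$. Hence the left-hand sides $y_i$ of the defining inequalities identify $\Delta(\cN)$ with the simplex $\{y\ge0:\sum_i y_i=T-F\}$. Since $z\cdot x=h\cdot Lx$ differs from $h\cdot y$ by a constant, the formula for the width follows.

Let $x\in\Z^V$, and let $i$ be the last vertex at which $x$ is minimal. Then $(Lx)(i)\le-\sum_{j>i}a_{ij}$, so $x$ is not an interior point.

Finally, let $z=e_i-e_j$. By the maximum principle, $h$ is largest at $i$ and smallest at $j$. If $Lf=z$, then $h(i)-h(j)=h\cdot Lf=z\cdot f=R_{ij}$.
\end{proof}

These simplices account for the whole class.

\begin{proposition}\label{prop:reduction}
Let $K\subset\R^N/\R\one$ be a hollow tropically convex body. After a lattice translation and a permutation of the coordinates, there is a network $\cN$ on a set $V\subset\{1,\dots,N\}$ such that the projection of $K$ to $\R^V/\R\one$ is contained in $\Delta(\cN)$.
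\end{proposition}

\begin{proof}
Let $C\subset\R^N$ be the preimage of the interior of $K$. It is also closed under minima. The sets
\[
C_i:=\{x\in\R^N:\ \text{there is } y\in C \text{ with } y\ge x \text{ and } y_i=x_i\}
\]
are open, convex and invariant under $\R\one$, and $\bigcap_i C_i=C$. Call $i$ \emph{ready} at $x$ if $x\notin C_i$. We use three facts.
\begin{enumerate}
\item[(a)] At each integer point some index is ready, because $K$ is hollow.
\item[(b)] An index that is ready stays ready when other coordinates increase.
\item[(c)] There is a constant $D$ such that $i$ is ready at $x$ whenever $\max x-x_i>D$, because $K$ is bounded.
\end{enumerate}

Start at $0$ and repeatedly add $1$ to a ready coordinate, until some coordinate exceeds $D$. By (c) we can then add $1$ to every coordinate that is still zero. This gives a path from $0$ to an integer point $x^*\ge\one$. Replace each point $x$ of the path by $\max(x,x^*-\one)$ and omit repetitions. The new path goes from $x^*-\one$ to $x^*$ and increases each coordinate exactly once. By (b), each coordinate is ready when it is increased. After translating and relabeling, we may therefore assume that
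\[
q_i:=\sum_{j>i}e_j\notin C_i\qquad\text{for } i=1,\dots,N .
\]

Choose a linear functional $\ell_i$ with $\ell_i>\ell_i(q_i)$ on $C_i$. It vanishes at $\one$, and $\ell_i(e_j)\le0$ for $j\ne i$ since $C_i$ is closed under decreasing $x_j$. After scaling, $\ell_i(x)=\sum_jP_{ij}(x_i-x_j)$ for a stochastic matrix $P$ with zero diagonal. Thus $K$ satisfies
\[
\sum_jP_{ij}(x_i-x_j)+\sum_{j>i}P_{ij}\ge0\qquad\text{for all } i .
\]
Let $V$ be a closed communicating class of $P$, and let $d$ be a stationary distribution on it. Then $|V|\ge2$, and the weights $a_{ij}:=d_iP_{ij}$ form the required network.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K$ be hollow and tropically convex, and take $\cN$ from Proposition~\ref{prop:reduction}. Scaling the weights does not change $\Delta(\cN)$, so we may assume that $\min_{i\ne j}R_{ij}=2$. By Lemma~\ref{lem:simplex}, some $x_i-x_j$ gives $K$ width at most $2(T-F)$.

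If $F\ge2\sqrt N$, then $T-F\le N-2\sqrt N$ by Lemma~\ref{lem:foster} below. Otherwise fix a small $\zeta>0$, and let $\varphi$ be the least positive multiple of $\zeta$ with $F\le\varphi\sqrt N$. There are only finitely many possible values of $\varphi$, so for large $N$ Theorem~\ref{thm:network} gives
\begin{equation}\label{eq:tradeoff}
T-F\le N-\Big(\varphi+\frac1{2\varphi}-2\zeta\Big)\sqrt N\le N-(\sqrt2-2\zeta)\sqrt N .
\end{equation}
This proves the upper bound.

For the lower bound we recall the simplices of \cite{MSW} in our notation. Let $N\ge3$ and $\rho:=1-\sqrt{2/N}$. With indices modulo $N$, put
\[
a_{i,i+k}:=\frac{(1-\rho)\rho^{k-1}}{1-\rho^N},\qquad 1\le k\le N-1 .
\]
Then $T-F=\sum_k(N-k)a_{i,i+k}\ge N-1/(1-\rho)$. Also $L=(I-U)(I-\rho U)^{-1}$, where $(Ux)_i=x_{i+1}$.

Every non-zero integer functional can be written as $z_i=c_i-c_{i-1}$ with $c\in\Z^N$ non-constant, and $h_i:=c_i-\rho c_{i-1}$ solves $L^{\mathsf T}h=z$. At an index where $c$ rises to its maximum we have $h_i\ge(1-\rho)\max c+\rho$. At an index where $c$ falls to its minimum we have $h_i\le(1-\rho)\min c-\rho$. So $\max h-\min h\ge1+\rho$, and
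\[
\width(\Delta(\cN))\ge(1+\rho)\Big(N-\frac1{1-\rho}\Big)=2n-\sqrt{8n+8}+3 .\qedhere
\]
\end{proof}

\section{Reduction to nearly regular networks}\label{sec:foster}

Let $P(i,j):=a_{ij}/d_i$ be the transition matrix of the random walk on a network. It acts as a contraction on functions on $V$, with the inner product $\langle f,g\rangle:=\sum_id_if(i)g(i)$. On the space $\cH$ of functions orthogonal to the constants, put
\[
G:=(I-P)^{-1},\quad S:=I-\tfrac12(P+P^*),\quad A:=\tfrac12(P^*-P),\quad B:=S^{-1/2}AS^{-1/2}.
\]
Then $0<S\le2I$, the operator $B$ is skew-adjoint, and
\begin{equation}\label{eq:contraction}
S^{1/2}GS^{1/2}=(I+B)^{-1}
\end{equation}
has norm at most one. With $\delta_i:=e_i/d_i$ we have $\langle\delta_i,f\rangle=f(i)$ and
\[
R_{ij}=\langle\delta_i-\delta_j,\,G(\delta_i-\delta_j)\rangle .
\]
The \emph{energy} of a function $f$, which may take values in a Euclidean space, is
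\[
\cE(f):=\tfrac12\sum_{i,j}a_{ij}|f(i)-f(j)|^2 .
\]
For $f\in\cH$ it equals $\langle f,Sf\rangle$.

\begin{lemma}[Foster's identity]\label{lem:foster}
Let $\theta:=\sum b^2/(1+b^2)$, where $b\sqrt{-1}$ runs over the eigenvalues of $B$. Then $\sum_{i,j}a_{ij}R_{ij}=2(|V|-1-\theta)$. In particular, if $R_{ij}\ge2$ for all $i\ne j$, then $T\le|V|-1-\theta$.
\end{lemma}

\begin{proof}
The formula for the energy says that $\sum_{i,j}a_{ij}(\delta_i-\delta_j)\otimes(\delta_i-\delta_j)=2S$. Hence $\sum a_{ij}R_{ij}=2\tr(GS)=2\tr(I+B)^{-1}=2\sum 1/(1+b^2)$.
\end{proof}

For a vertex $v$, let $c_v:=\sum_ia_{iv}a_{vi}/d_v$. This is at most $d_v$. It is also at most the weight of the backward arcs incident to $v$, so
\begin{equation}\label{eq:cv}
\sum_vc_v\le2F .
\end{equation}

\begin{lemma}\label{lem:delete}
Let $|V|\ge3$ and $v\in V$. The weights $a'_{ij}:=a_{ij}+a_{iv}a_{vj}/d_v$, for $i\ne j$, form a network on $V\setminus\{v\}$ with $R'_{ij}=R_{ij}$, $F'\le F$ and $T'=T-d_v-c_v$.
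\end{lemma}

\begin{proof}
The new weights are balanced and strongly connected, and summing them gives $T'$. The new Laplacian is the Schur complement of $L$, so resistances are unchanged. If $i>j$, then $i>v$ or $v>j$. Thus the backward weight that is created is at most $\sum_{i>v}a_{iv}+\sum_{j<v}a_{vj}$, which is the backward weight that is removed.
\end{proof}

We can now isolate the main step.

\begin{proposition}\label{prop:key}
Let $c,\kappa,\varphi>0$. Suppose that for arbitrarily large $\nu$ there is a network with $c\nu^2\le|V|\le\nu^2$ such that
\begin{align}
R_{ij}&\ge2&&\text{for all } i\ne j,\tag{i}\label{c:R}\\
F&\le\varphi\nu,\tag{ii}\label{c:F}\\
T&\ge|V|-\kappa\nu,\tag{iii}\label{c:T}\\
d_v+c_v&\ge1-\kappa/\nu&&\text{for all } v.\tag{iv}\label{c:d}
\end{align}
Then $2\kappa\varphi\ge1$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:network}]
Suppose there are counterexamples for arbitrarily large $N$. Put $\nu:=\sqrt N$, choose $\kappa<\kappa'<1/(2\varphi)$, and consider
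\[
\Phi:=T-(1-\kappa'/\nu)|V| .
\]
In a counterexample $\Phi\ge(\kappa'-\kappa)\nu$. As long as some vertex has $d_v+c_v<1-\kappa'/\nu$, remove it using Lemma~\ref{lem:delete}. This preserves \eqref{c:R} and \eqref{c:F} and increases $\Phi$. By Lemma~\ref{lem:foster} we always have $\Phi\le\kappa'|V|/\nu$, so at least $(1-\kappa/\kappa')\nu^2$ vertices remain at each stage. The final network satisfies \eqref{c:d} with $\kappa'$ in place of $\kappa$. It also satisfies \eqref{c:T} with $\kappa'$, since $\Phi>0$. This contradicts Proposition~\ref{prop:key}.
\end{proof}

\section{Nearly regular networks}\label{sec:regular}

In this section we prove Proposition~\ref{prop:key}. Fix a sequence of networks as in its statement, with $\nu\to\infty$, and let $V=\{1,\dots,|V|\}$. Implied constants may depend on $c,\kappa,\varphi$ and on any parameter that is declared fixed.

Let $(X_t)_{t\in\Z}$ be the stationary random walk, so that $\Pr(X_0=i)=d_i/T$. Each of its steps is backward with probability $F/T=O(1/\nu)$. We write $\oP(x)$ for a random variable whose quotient by $x$ tends to zero in probability, and we put
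\[
p_t(i,j):=P^t(i,j)/d_j=\langle\delta_i,P^t\delta_j\rangle .
\]

The plan is as follows. We show that the resistance between two nearby points $i,j$ of the walk is at most $1/d_i+1/d_j-\sum_tp_t(i,j)$, up to a negligible error. By \eqref{c:R} and \eqref{c:d}, the walk then visits vertices with density at most about $2\kappa/\nu$. But by \eqref{c:F} it advances only about $\varphi\nu$ positions per step, so that density is at least about $1/(\varphi\nu)$.

\subsection{Degrees and returns}

By \eqref{c:d} and $c_v\le d_v$, all degrees are at least $1/3$ when $\nu$ is large. By \eqref{c:d} and \eqref{eq:cv} we have $\sum_v(1-d_v)_+=O(\nu)$. Since $T\le|V|$, it follows that
\begin{equation}\label{eq:degrees}
\sum_v|d_v-1|=O(\nu),\qquad T/|V|\to1,\qquad d_{X_0}=1+\oP(1).
\end{equation}

\begin{lemma}\label{lem:HS}
The Hilbert--Schmidt norm of $P$ satisfies
\[
\|P\|_\HS^2=\sum_{i,j}\frac{a_{ij}^2}{d_id_j}=O(\nu).
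\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:foster} and \eqref{c:T} give $\theta\le\kappa\nu$. Write $B=B_1+B_2$, where $B_1$ carries the eigenvalues of modulus at most one and $B_2$ carries the others. Then $\|B_1\|_\HS^2\le2\theta$ and $\operatorname{rank}B_2\le2\theta$.

Accordingly $A=A_1+A_2$, with $A_r:=S^{1/2}B_rS^{1/2}$. We have $\|A_1\|_\HS\le2\sqrt{2\theta}$ and $\|A_1\|\le2$. As $\|A\|\le1$, we get $\|A_2\|\le3$ and hence $\|A_2\|_\HS\le3\sqrt{2\theta}$. So $\|A\|^2_\HS=O(\nu)$. Finally, $\|P\|_\HS^2=2\|A\|_\HS^2+\tr P^2$, and $\tr P^2=\sum_vc_v/d_v\le6F$.
\end{proof}

\begin{lemma}\label{lem:returns}
For fixed $t\ge1$ we have $p_t(X_0,X_0)=\oP(1/\nu)$. Consequently,
\begin{equation}\label{eq:dlower}
1/d_{X_0}\le1+\kappa/\nu+\oP(1/\nu).
\end{equation}
\end{lemma}

\begin{proof}
Since $p_1(i,i)=0$, we may assume $t\ge2$. Let $\mu(i)$ be the largest of the numbers $p_1(i,l)$ and $p_1(l,i)$, for $l\in V$. Then $\sum_i\mu(i)^2\le18\|P\|_\HS^2=O(\nu)$, so $\mu(X_0)=\oP(1)$ by \eqref{eq:degrees}.

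Let $\beta(i)$ be the probability that the walk from $i$ makes a backward step among its first $t-1$ steps, and let $\beta^*(i):=\sum_{l>i}a_{li}/d_i$. Both $\beta(X_0)$ and $\beta^*(X_0)$ have mean $O(1/\nu)$.

Every closed walk contains a backward step. Those that have one among the first $t-1$ steps contribute at most $\beta(i)\mu(i)$ to $p_t(i,i)$, as we see by bounding the last step. Those whose last step is backward contribute at most $\beta^*(i)\mu(i)$, by the same argument for the reversed walk. This proves the first claim. The second follows from \eqref{c:d}, \eqref{eq:degrees} and the identity $c_v=d_v^2\,p_2(v,v)$.
\end{proof}

\subsection{A factorization of the Green operator}

We have $G=I+P+\dots+P^{k-1}+P^kG$. The last term may have a huge norm, but it factors through functions of small energy.

\begin{lemma}\label{lem:factor}
Fix $k\ge2$. There are maps $y,z$ from $V$ to a Euclidean space, with $\cE(y)=O(\nu)$ and $\cE(z)=O(\nu)$, such that for all vertices $b,b',i,j$
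\[
\langle\delta_b-\delta_{b'},\,P^kG(\delta_i-\delta_j)\rangle=\big(y(b)-y(b')\big)\cdot\big(z(i)-z(j)\big).
\]
\end{lemma}

\begin{proof}
Consider the operator
\[
Z:=S^{1/2}PGPS^{1/2}=S^{1/2}(G-I-P)S^{1/2}
\]
on $\cH$. By \eqref{eq:contraction}, $\|Z\|\le5$. We claim that its trace norm is $O(\nu)$.

Let $\Pi$ be the spectral projection of $S$ for the interval $[1/2,2]$. On the kernel of $\Pi$ we have $\frac12(P+P^*)>\frac12 I$, so this kernel has dimension at most $4\|P\|_\HS^2$. By \eqref{eq:contraction}, $\|\Pi G\Pi\|\le2$. Hence $Z_1:=S^{1/2}P\,\Pi G\Pi\,PS^{1/2}$ has norm at most $4$ and trace norm at most $4\|P\|^2_\HS$. The difference $Z-Z_1$ has norm at most $9$ and rank at most $8\|P\|_\HS^2$. The claim now follows from Lemma~\ref{lem:HS}.

Take a singular value decomposition $Z=\sum_r\sigma_r\,u_r\otimes v_r$. Let $y$ and $z$ have the coordinates
\[
y_r:=\sqrt{\sigma_r}\,P^{k-2}S^{-1/2}u_r,\qquad z_r:=\sqrt{\sigma_r}\,S^{-1/2}v_r .
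\]
Then $P^kG=\sum_ry_r\otimes z_r$, which is the stated identity, and $\cE(z)=\sum_r\sigma_r=O(\nu)$. For any $f$ we have $\cE(f-Pf)\le2\|f-Pf\|^2\le4\cE(f)$, so $\cE(Pf)\le9\cE(f)$. Thus $\cE(y)\le9^{k-2}\sum_r\sigma_r=O(\nu)$.
\end{proof}

\subsection{Jumps and entropy}

Let $\xi_t:=(X_{t+1}-X_t)/\nu$. Since the weights are balanced, the forward arcs across any gap between consecutive vertices have the same total weight as the backward ones, and this is at most $F$. Therefore
\begin{equation}\label{eq:speed}
\E\,(\xi_0)_+\le\frac{F|V|}{T\nu}\le\varphi+o(1).
\end{equation}
Also $\Pr(\xi_0<0)\to0$, so the $\xi_t$ are tight. From now on we pass to a subsequence along which their finite-dimensional distributions converge to those of a stationary sequence $(\bar\xi_t)_{t\in\Z}$.

\begin{lemma}\label{lem:jumps}
We have $\E\bar\xi_0\le\varphi$, and $\bar\xi_0>0$ almost surely.
\end{lemma}

\begin{proof}
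The first claim follows from \eqref{eq:speed} and Fatou's lemma. For the second, fix $\zeta>0$. There are at most $\zeta\nu|V|$ pairs with $0<j-i\le\zeta\nu$. By Cauchy--Schwarz, those with $d_i,d_j\le2$ have total weight at most $2\|P\|_\HS\sqrt{\zeta\nu|V|}$. With \eqref{eq:degrees} and Lemma~\ref{lem:HS}, this gives $\Pr(\xi_0\le\zeta)\le C\sqrt\zeta+o(1)$, where $C$ does not depend on $\zeta$.
\end{proof}

For a bounded random time $\tau\ge0$ independent of the walk, let $h(\tau):=H(X_\tau\mid X_0)$ be the conditional Shannon entropy. By the Markov property and stationarity,
\begin{equation}\label{eq:information}
h(s+\tau)-h(\tau)=I(X_s;X_{s+\tau}\mid X_0).
\end{equation}
In particular, $h(t+1+\tau)-h(t+\tau)=I(X_1;X_{t+1+\tau}\mid X_0)$ is non-negative, and by data processing it is non-increasing in $t$. Let $\tau_m$ be uniform on $\{1,\dots,m\}$, and put
\[
J(m):=h(m+\tau_m)-h(\tau_m).
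\]
The monotonicity just noted gives, for every $s\ge1$,
\begin{equation}\label{eq:concave}
h(s+m+\tau_m)-h(m+\tau_m)\le sJ(m)/m .
\end{equation}

\begin{lemma}\label{lem:entropy}
For every $\eta>0$ there is an $m_0$ with the following property: for all large $\nu$ there is an $m\le m_0$ with $J(m)\le\eta$.
\end{lemma}

\begin{proof}
Put $\psi(m):=h(\tau_m)-\log(m\nu)$. We first bound $\psi$ from both sides.

We have $h(1)=-\E\log p_1(X_0,X_1)-\E\log d_{X_1}$. The last term is $o(1)$ by \eqref{eq:degrees}. Moreover, $\E\,p_1(X_0,X_1)=\|P\|_\HS^2/T=O(1/\nu)$. By Jensen's inequality, $\psi(1)\ge-O(1)$.

Now fix $m$. With probability $1-O(1/\nu)$ none of the first $m$ steps is backward. The exceptional event contributes at most $\log2+O(\log|V|/\nu)$ to $h(\tau_m)$. Outside it, $X_{\tau_m}-X_0$ is a non-negative integer, and its mean is at most $(\varphi+o(1))m\nu$ by \eqref{eq:speed}. A non-negative integer variable with mean $x$ has entropy at most $1+\log(1+x)$. Hence
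\[
\limsup_{\nu\to\infty}\psi(m)\le1+\log(2\varphi)\qquad\text{for every } m .
\]

Next, let $\tau:=\tau_{2m}$, and let $\varepsilon$ be the indicator of the event $\tau>m$. Given $\varepsilon$, the time $\tau$ is distributed as $\tau_m$ or as $m+\tau_m$. With $\gamma(m):=H(\varepsilon\mid X_0,X_\tau)$ we obtain
\[
h(\tau_{2m})=h(\tau_m)+\tfrac12J(m)+\log2-\gamma(m),
\]
that is,
\begin{equation}\label{eq:doubling}
\tfrac12J(m)=\psi(2m)-\psi(m)+\gamma(m).
\end{equation}

We claim that $\lim_{m\to\infty}\limsup_{\nu\to\infty}\gamma(m)=0$. Given $X_0$, the vertex $X_{-m}$ is independent of $(\tau,X_\tau)$, so we may also condition on $X_{-m}$ in the definition of $\gamma(m)$. We then guess that $\varepsilon=1$ exactly when
\[
X_\tau-X_0>X_0-X_{-m}.
\]
By the ergodic theorem and Lemma~\ref{lem:jumps}, the averages of $\bar\xi_t$ over $0\le t<m$ and over $-m\le t<0$ converge almost surely to the same positive random variable. So the probability of a wrong guess tends to zero when first $\nu\to\infty$ and then $m\to\infty$. The claim follows from Fano's inequality.

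Summing \eqref{eq:doubling} over $m=1,2,4,\dots,2^{r-1}$ shows that
\[
\limsup_{\nu\to\infty}\big(J(1)+J(2)+J(4)+\dots+J(2^{r-1})\big)=o(r)
\]
as $r\to\infty$. It suffices to take $m_0=2^r$ with $r$ large.
\end{proof}

\subsection{The resistance between nearby points of the walk}

\begin{lemma}\label{lem:resistance}
Fix $s\ge1$ and $k\ge2$. For $i=X_0$ and $j=X_s$ we have
\[
R_{ij}\le\frac1{d_i}+\frac1{d_j}-\sum_{t=1}^{k-1}p_t(i,j)+\oP(1/\nu).
\]
\end{lemma}

\begin{proof}
With probability $1-o(1)$ we have $i<j$, so we may assume $i\ne j$. Let $u:=\delta_i-\delta_j$ and $f:=P^kGu$. Then
\[
R_{ij}=\sum_{t=0}^{k-1}\langle u,P^tu\rangle+f(i)-f(j).
\]
The term $t=0$ equals $1/d_i+1/d_j$. For $t\ge1$, Lemma~\ref{lem:returns} gives $\langle u,P^tu\rangle\le-p_t(i,j)+\oP(1/\nu)$. It remains to show that $f(i)-f(j)\le\oP(1/\nu)$.

Fix $\zeta\in(0,1)$, and let $\eta>0$ be a small number to be chosen in terms of $\zeta$. Take $m\le m_0$ from Lemma~\ref{lem:entropy}, and $y,z$ from Lemma~\ref{lem:factor}. Below, $C$ denotes constants that do not depend on $\zeta$, $\eta$ or $m$.

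\emph{A bound for a given pair $(i,j)$.} Let $(Y_t)$ be a new walk, started at a vertex $b$. Put
\[
\omega(b):=\E\sum_{r<2m+s}|y(Y_{r+1})-y(Y_r)|^2,\qquad \varrho(b):=\sum_{r<2m+s}p_{k+r}(b,b).
\]
Since $(I-P)f=p_k(\cdot,i)-p_k(\cdot,j)$, the process
\[
M_t:=f(Y_t)-f(b)+\sum_{r<t}\big(p_k(Y_r,i)-p_k(Y_r,j)\big)
\]
is a martingale starting at zero. Its increments are the centered increments of $f(Y_t)$. By Lemma~\ref{lem:factor},
\begin{equation}\label{eq:variance}
\E M_t^2\le|z(i)-z(j)|^2\,\omega(b)\qquad\text{for } t\le2m+s .
\end{equation}

Let $\sigma:=m+\tau_m$. Let $\alpha$ be the law of $Y_{s+\sigma}$ when $b=i$, and let $\alpha'$ be the law of $Y_\sigma$ when $b=j$. Put
\[
D^2:=\sum_v\Big(\sqrt{\alpha(v)}-\sqrt{\alpha'(v)}\Big)^2,\qquad \pi:=\min(\alpha,\alpha').
\]
The measure $\pi$ has total mass $|\pi|\ge1-D$, and pointwise $0\le\alpha-\pi\le2\sqrt\alpha\,|\sqrt\alpha-\sqrt{\alpha'}|$.

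For the walk started at $i$ we have
\[
f(Y_t)\ge f(i)+M_t-\sum_{r<t}p_k(Y_r,i).
\]
Take $t=s+\sigma$, condition on the endpoint $Y_t=v$, and sum over $v$ with weights $\pi(v)$. The last term contributes at least $-\varrho(i)$, since $\pi\le\alpha$. The function $\bar M(v):=\E[M_t\mid Y_t=v]$ has mean zero under $\alpha$. So Cauchy--Schwarz and \eqref{eq:variance} give
\[
\Big|\sum_v\pi(v)\bar M(v)\Big|=\Big|\sum_v(\alpha-\pi)(v)\bar M(v)\Big|\le2D\,|z(i)-z(j)|\sqrt{\omega(i)} .
\]
Therefore
\[
\sum_v\pi(v)f(v)\ge|\pi|f(i)-2D\,|z(i)-z(j)|\sqrt{\omega(i)}-\varrho(i).
\]
For the walk started at $j$ we have $f(Y_t)\le f(j)+M_t+\sum_{r<t}p_k(Y_r,j)$. The same argument with $t=\sigma$ gives
\[
\sum_v\pi(v)f(v)\le|\pi|f(j)+2D\,|z(i)-z(j)|\sqrt{\omega(j)}+\varrho(j).
\]
Subtracting,
\begin{equation}\label{eq:gradient}
|\pi|\big(f(i)-f(j)\big)\le2D\,|z(i)-z(j)|\Big(\sqrt{\omega(i)}+\sqrt{\omega(j)}\Big)+\varrho(i)+\varrho(j).
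\end{equation}

\emph{Averaging over the pair.} Now let $i=X_0$ and $j=X_s$. The quantity $D^2$ is at most the relative entropy of $\alpha'$ with respect to $\alpha$, and the mean of the latter is $I(X_s;X_{s+\sigma}\mid X_0)$. By \eqref{eq:information} and \eqref{eq:concave},
\[
\E D^2\le s\eta/m .
\]
For any map $g$ on $V$ we have $\E|g(X_1)-g(X_0)|^2=2\cE(g)/T$. By stationarity and Lemma~\ref{lem:factor},
\[
\E|z(i)-z(j)|^2\le C/\nu,\qquad \E\,\omega(i)=\E\,\omega(j)\le Cm/\nu .
\]
We apply Markov's inequality to these four variables. Outside an event of probability $4\zeta$ we get $D^2\le s\eta/\zeta$, and the first term on the right of \eqref{eq:gradient} is at most $C\sqrt\eta\,\zeta^{-3/2}/\nu$. Note that $m$ has cancelled.

Choose $\eta$ so small that $D\le1/2$ and this term is at most $\zeta/\nu$. Then $m_0$ is fixed, so $\varrho(i)+\varrho(j)=\oP(1/\nu)$ by Lemma~\ref{lem:returns}. Hence
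\[
\Pr\big(f(i)-f(j)>3\zeta/\nu\big)\le4\zeta+o(1).
\]
Since $\zeta$ was arbitrary, the lemma follows.
\end{proof}

\subsection{The density of visits}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Fix an integer $\ell\ge1$ and a number $\lambda>2\kappa$. Let $g(i,j):=\sum_{t=1}^\ell p_t(i,j)$, and let $s$ be uniform on $\{1,\dots,\ell\}$ and independent of the walk. Then
\[
\Pr(X_s=j\mid X_0=i)=g(i,j)\,d_j/\ell .
\]
We combine \eqref{c:R} with Lemma~\ref{lem:resistance} for $k=\ell+1$, and apply \eqref{eq:dlower} at both $X_0$ and $X_s$. This gives
\[
g(X_0,X_s)\le2\kappa/\nu+\oP(1/\nu).
\]
By \eqref{eq:degrees}, it follows that with probability $1-o(1)$ we have both $X_s>X_0$ and $g(X_0,X_s)\,d_{X_s}\le\lambda/\nu$.

For $x>0$ and each $i$ there are at most $x\nu$ vertices $j$ with $0<j-i<x\nu$. Therefore
\[
\Pr(X_s-X_0<x\nu)\le\lambda x/\ell+o(1).
\]
In the limit, the variable $W:=\bar\xi_0+\dots+\bar\xi_{s-1}$ satisfies $\Pr(W<x)\le\lambda x/\ell$ for all $x>0$. So $\E W\ge\ell/(2\lambda)$. On the other hand, $\E W\le\varphi(\ell+1)/2$ by Lemma~\ref{lem:jumps}. Letting $\ell\to\infty$ and then $\lambda\to2\kappa$ yields $2\kappa\varphi\ge1$.
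\end{proof}

\section{A search space for wider bodies}\label{sec:search}

Theorem~\ref{thm:main} restricts the possible counterexamples to Conjecture~\ref{conj}, whether or not they are tropically convex themselves.

\begin{corollary}\label{cor:search}
Let $\epsilon>0$ and let $n$ be large enough. Suppose $K\subset\R^n$ is a hollow convex body of width at least $2n-(\sqrt8-\epsilon)\sqrt n$. Then there is no lattice basis in which $K$ is contained in a closed hollow set that is both convex and tropically convex.
\end{corollary}

\begin{proof}
Otherwise, intersect such a set with $\{x:\max x-\min x\le D\}$ for a large $D$. The result is a hollow tropically convex body that contains $K$, and this contradicts Theorem~\ref{thm:main}.
\end{proof}

Thus the coefficient $\sqrt8$ in \eqref{eq:known} cannot be lowered by choosing another facet vector in the lattice-free cyclic construction of \cite{MSW}, that is, another non-decreasing one. Nor can it be lowered by passing to simplices $\Delta(\cN)$ without cyclic symmetry.

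\begin{remark}
The proof also shows how the loss arises. Consider networks on $N$ vertices with $\min R_{ij}=2$ whose simplices have width $2N-\sqrt{8N}+o(\sqrt N)$. The function $\varphi+1/(2\varphi)$ in \eqref{eq:tradeoff} has its only minimum at $\varphi=1/\sqrt2$. Hence $F$ and $N-T$ are both asymptotic to $\sqrt{N/2}$. Half of the second-order term comes from the backward arcs, and the other half from the defect in Foster's inequality.
\end{remark}

The natural next case of Conjecture~\ref{conj} is that of arbitrary simplices. These are also related to digraphs, since every sublattice of finite index in $\Z^n$ is spanned by the reduced Laplacian of a directed multigraph \cite{PPW}. That digraph need not be balanced, and then the differences $x_i-x_j$ need not be lattice functionals. We do not know what should replace Lemma~\ref{lem:foster} in that situation.

\end{document}
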